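\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lar}{\longrightarrow}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
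\newcommand{\fp}{\mathfrak p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\OO}{\mathcal O}
\newcommand{\om}{\Omega_{A/k}}
\newcommand{\za}{\mathbb S_{A/k}}
\newcommand{\ra}{\mathbb R_{A/k}}

\begin{document}

\title{\sc Finite Covers and Canonical Modules\\ of Tangent Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be a normal affine variety in characteristic zero that is locally a
complete intersection, let $T_X$ be its tangent scheme, and let $\overline T_X$ be the
closure of the tangent bundle of the smooth locus. We prove that if
$\overline T_X\ne T_X$, then no finite cover of $\overline T_X$ is Cohen--Macaulay. We
also give a sharp upper bound for the depth of its canonical module. Under additional
hypotheses we show that Serre conditions, of order independent of the dimension, already
force $\overline T_X=T_X$. For the cone over a smooth projective complete intersection,
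$(S_2)$ is enough.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero and let $A$ be a reduced $k$-algebra,
essentially of finite type, all of whose local rings are complete intersections. The
symmetric algebra $\za$ of the module of differentials $\om$ is the coordinate ring of the
tangent scheme of $\Spec(A)$. Factoring out its $A$-torsion gives the Rees algebra $\ra$,
which defines the closure of the tangent bundle of the smooth locus. One says that $\om$ is
of {\it linear type} when the two algebras agree. This is known to happen exactly when
\begin{equation}\label{F1}
\edim A_\fp\le 2\dim A_\fp-1\quad\text{for every non-minimal }\fp\in\Spec(A),
\end{equation}
and then $\ra$ is Cohen--Macaulay (\cite{Avramov}, \cite{Huneke}, \cite{SV}).

Simis, Ulrich and Vasconcelos proved a converse \cite[Theorem 3.1]{SUV}: if $\ra$ is
Cohen--Macaulay and $\edim A_\fp\le 2\dim A_\fp$ for all $\fp$, then (\ref{F1}) holds. They
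asked whether the second hypothesis is needed (Question 3.3 of the published version). For
standard graded $A$, Costantini and Dang showed that it need only be imposed away from the
vertex \cite{CD}. Both proofs depend on a criterion for the Cohen--Macaulayness of the Rees
algebra of a module of projective dimension one \cite[4.7]{RAM}.

Here we study how far $\ra$ is from being Cohen--Macaulay when (\ref{F1}) fails. The
theorems just quoted leave open the possibility that the defect is a mild one, which
disappears on passing to the $(S_2)$-ification, to the normalization, or to some other
finite extension. We show that for normal $A$ this never happens.

\medskip

The main result is Theorem~\ref{main}, in which nothing is assumed about embedding
dimensions. It says that, for normal $A$, {\it the module $\om$ is of linear type as soon as
some module-finite extension ring of $\ra$ is Cohen--Macaulay}. The extension need not be
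graded or birational. Without normality, linear type is equivalent to $A=\ra/(\ra)_+$ being
locally a quotient of a maximal Cohen--Macaulay $\ra$-module. The special case where this
module is $\ra$ itself removes the extra hypothesis from \cite[Theorem 3.1]{SUV}.

The obstruction can be measured on the canonical module. Let $\fp$ be a prime of height $d$,
minimal among those at which (\ref{F1}) fails. Locally at $\fp+(\ra)_+$, the depth of the
canonical module of $\ra$ is at least $d-1$ less than its dimension (Theorem~\ref{depth}).
At an isolated singular point this reads $\depth\omega\le d+1$, while $\dim\omega=2d$. The
bound is attained for every $d$. There is no similar gap for the ring $\ra$, whose depth
can be $2d-1$ (Example~\ref{nodes}).

We then ask whether Cohen--Macaulayness can be replaced by Serre conditions. In the setting
of \cite[Theorem 3.1]{SUV} it suffices that $\ra$ satisfy $(S_2)$ and its canonical module
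satisfy $(S_3)$ (Theorem~\ref{S3}). The best possible statement would be that $(S_2)$ alone
implies linear type. We prove this, in any embedding dimension, when the tangent cone is a
complete intersection with mild singularities away from its vertex (Theorem~\ref{S2}). We
have not been able to decide it in general.

\medskip

There are two further sections. Section~\ref{general} concerns an arbitrary module of
projective dimension one, and an ideal $\fc$ read off from the canonical module of its Rees
algebra. We bound $\fc$ from above by means of reductions, and show that each of three
homological hypotheses forces $\fc$ to contain the maximal minors of the presentation
matrix. In Section~\ref{differentials} a trace computation shows that the two bounds are
incompatible for a Jacobian matrix.

\section{The canonical module of a Rees algebra}\label{general}

Throughout this section $(A,\fm)$ is a reduced Gorenstein local ring of dimension $d\ge1$,
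and $E$ is an $A$-module with a resolution
\[0\lar A^c\stackrel{\varphi}{\lar}A^n\lar E\lar0,\qquad c\ge 1,\quad r=n-c\ge1.\]
Set $B=A[T_1,\dots,T_n]$, $\fM=(\fm,T_1,\dots,T_n)$ and $l_j=\sum_i\varphi_{ij}T_i$. The
symmetric algebra of $E$ is $S=B/(l_1,\dots,l_c)$. The Rees algebra is $R=S/\mathcal T$,
where $\mathcal T$ is the $A$-torsion of $S$. It is equidimensional of dimension $d+r$, and
$\dim R/\fm R\le d+r-1$ (see \cite[2.2 and 2.3]{RAM}). A submodule $U\subset E$ is a
{\it reduction} if $R/UR$ vanishes in large degrees. We regard $A$ as the $B$-module $B/B_+$.

Recall that $E$ satisfies $(F_t)$ if $\mu(E_\fp)\le r+\dim A_\fp-t$ whenever $E_\fp$ is not
free. Condition $(F_0)$ holds if and only if $l_1,\dots,l_c$ is a regular sequence, and
$(F_1)$ holds if and only if $S=R$ (see \cite[Propositions 3 and 4]{Avramov},
\cite[1.1]{Huneke}, \cite[3.4]{SV}).

As we do not assume $(F_0)$, we work with the Koszul complex $K=K(l_1,\dots,l_c;B)$ in the
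derived category of $B$. Write $\epsilon_1,\dots,\epsilon_c$ for the basis of $K_1$. The
canonical module $\omega=\Ext^c_B(R,B)$ of $R$ is the first nonzero cohomology module of
$\RHom_B(R,B)$. Dualizing the augmentation $K\to R$ and using the self-duality of $K$, we
obtain a morphism
\[\rho:\ \omega\lar\RHom_B(R,B)[c]\lar\Hom_B(K,B)[c]\simeq K.\]
It is an isomorphism locally at every prime of $A$ where $E$ is of linear type. The image
of $H_0(\rho):\omega\to S$ is a homogeneous ideal $\fa$. We set
\[\fc=\fa_0\subset A.\]

\subsection{An upper bound for $\fc$}

The next result is of Brian\c con--Skoda type. For ideals, the relation between reductions
and canonical modules of Rees algebras is developed in \cite{HS}, and a derived category
argument in a similar spirit appears in \cite{MMRS}.

\begin{Proposition}\label{upper}
Let $1\le s\le c$ and assume that the first $n-s$ generators of $E$ generate a reduction
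$U$. Let $\varphi'$ be the matrix formed by the last $s$ rows of $\varphi$. Then
$\fc\subset I_s(\varphi')$.
\end{Proposition}

\begin{proof}
Let $\tau:K\to B(-c)[c]$ be the projection onto the top term, and let $G$ be a graded free
$B$-resolution of $R$. If $a\in\fc$, then by definition $a\tau$ is homotopic to a composite
of homogeneous maps of complexes $K\to G\to B(-c)[c]$.

Tensor with $B'=B/(T_1,\dots,T_{n-s})$ and pass to sheaves on
$\mathbb P=\Proj(B')=\mathbb P^{s-1}_A$. The homology modules of $G\otimes_BB'$ are finite
over $R/UR$, so $G$ becomes exact. Hence, if $\mathcal K$ is the complex obtained from $K$,
the morphism $a\tau:\mathcal K\to\OO(-c)[c]$ is zero in the derived category of
$\mathbb P$. By self-duality, the group of all morphisms $\mathcal K\to\OO(-c)[c]$ is the
hypercohomology group $\mathbb H^0(\mathbb P,\mathcal K)$. Up to sign, $\tau$ corresponds
to the class of $1\in H^0(\mathbb P,\mathcal K_0)$.

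In the hypercohomology spectral sequence, the term
$\wedge^iA^c\otimes H^j(\mathbb P,\OO(-i))$ vanishes unless $i=j=0$, or $j=s-1$ and
$i\ge s$. The remaining terms make up the Eagon--Northcott complex of $\varphi'$, by the
geometric construction of that complex (see \cite[6.1]{Weyman}). In particular, the only
differential into $H^0(\mathbb P,\OO)=A$ is $\pm\wedge^s\varphi'$. Thus
$\mathbb H^0(\mathbb P,\mathcal K)=A/I_s(\varphi')$, and $a\in I_s(\varphi')$.
\end{proof}

\subsection{Lower bounds for $\fc$}

The complex $K\otimes_BA$ has zero differentials. Therefore $\rho$ induces a map
\[\gamma:\ \Tor^B_c(\omega,A)\lar H_c(K\otimes_BA)=A.\]

\begin{Lemma}\label{gamma}
If $\gamma$ is surjective, then $I_c(\varphi)\subset\fc$.
\end{Lemma}

\begin{proof}
Resolve $A$ by the Koszul complex $K(\mathbf T)$ of $T_1,\dots,T_n$, with basis
$e_1,\dots,e_n$, and put $z_j=\sum_i\varphi_{ij}e_i$. In the differential graded algebra
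$K\otimes_BK(\mathbf T)$ the elements $\epsilon_j-z_j$ are cycles. Their product maps to
the generator of $H_c(K\otimes_BA)$, and it maps to $\pm z$ in $S\otimes_BK(\mathbf T)$,
where $z=z_1\wedge\cdots\wedge z_c$.

If $\gamma$ is surjective, it follows that the class of $z$ lies in the image of
$\Tor_c^B(\omega,A)\to\Tor_c^B(S,A)$. So $z$ is the sum of a cycle with coefficients in
$\fa$ and a boundary, and the latter has coefficients in $S_+$. The coefficients of $z$ are
the maximal minors of $\varphi$. They therefore lie in $(\fa+S_+)_0=\fc$.
\end{proof}

\begin{Proposition}\label{lower}
Each of the following conditions implies that $I_c(\varphi)\subset\fc$:
\begin{enumerate}
\item[{\rm(a)}] $A$ is a homomorphic image of a maximal Cohen--Macaulay $R_\fM$-module;
\item[{\rm(b)}] $E$ is of linear type on the punctured spectrum and
$\depth\omega_\fM\ge r+2$;
\item[{\rm(c)}] the map $A\to\RG(Y,\OO_Y)$ has a left inverse in the derived category of
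$A$, where $Y$ is the blowup of $\Spec(A)$ along $I_c(\varphi)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Localize $B$, $R$ and $K$ at $\fM$, which does not change $\gamma$. Let $\psi:M\to A$
be a surjection with $M$ maximal Cohen--Macaulay over $R$. Choose $u\in M$ with
$\psi(u)=1$, and map $R$ to $M$ by $1\mapsto u$. Since $B$ is Gorenstein, $\RHom_B(M,B)$ has
cohomology only in degree $c$. Its map to $\RHom_B(R,B)$ therefore factors through
$\omega[-c]$. Since $A$ has a finite free resolution over $B$, we have
\[\RHom_B(M,B)\otimes^{\mathrm L}_BA\simeq\RHom_B(M,A).\]
Taking $H^0$, we see that the natural map
\[\Hom_B(M,A)\lar H^0(\Hom_B(K,A))=A\]
factors through $\gamma$. It sends $\psi$ to $\psi(u)=1$, so Lemma~\ref{gamma} applies.

(b) Put $C=\omega\otimes_BK(\mathbf T)$ and $H_i=H_i(C)$. The $H_i$ are finite $A$-modules.
On the punctured spectrum $\rho$ is an isomorphism. Hence $H_i$ has finite length for
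$i>c$, and so do the kernel and cokernel of $\gamma:H_c\to A$. As $B_+$ annihilates the
homology of $C$,
\[\RG_\fm(C)\simeq\RG_\fM(\omega)\otimes_BK(\mathbf T).\]
By the assumption on depth, this complex has no cohomology in degrees less than
$r+2-n=2-c$.

Consider the spectral sequence $H^p_\fm(H_i)\Rightarrow H^{p-i}_\fm(C)$. For the largest
$i$ with $H_i\ne0$, the terms with $p=0,1$ survive. This shows first that $H_i=0$ for
$i>c$, and then that $H^0_\fm(H_c)=H^1_\fm(H_c)=0$. Thus $\gamma$ is injective. Since
$H^0_\fm(A)=0$, its cokernel embeds into $H^1_\fm(H_c)=0$. Again Lemma~\ref{gamma} applies.

(c) For a set $I$ of $c$ rows, write $\varphi_I$ for the corresponding submatrix and
$\Delta_I$ for its determinant. On the chart of $Y$ where $\Delta_I$ generates
$I_c(\varphi)\OO_Y$, the matrix $\varphi\varphi_I^{-1}$ has regular entries by Cramer's
rule, and it contains an identity block. The images of these matrices glue to a subbundle
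$\mathcal N\subset\OO_Y^n$ of rank $c$, through which $\varphi$ factors.

Put $\mathcal B=B\otimes_A\OO_Y$. The Koszul complex $K'$ of
$\mathcal N\otimes\mathcal B\to\mathcal B$ resolves the symmetric algebra $\mathcal S$ of
the bundle $\OO_Y^n/\mathcal N$. For each $I$, the Pl\"ucker coordinate
$\wedge^c\mathcal N\to\OO_Y$ gives a map $K'\to\mathcal B[c]$. Its composite with the
natural map $K\otimes_A\OO_Y\to K'$ is $\Delta_I\tau$, where $\tau$ is again the projection
onto the top term. The map $S\to\Gamma(Y,\mathcal S)$ factors through $R$, because its
target is $A$-torsionfree. Using the given left inverse in the last step, we obtain
morphisms in the derived category of $B$,
\[K\lar R\lar\RG(Y,\mathcal S)\simeq\RG(Y,K')\lar B\otimes_A\RG(Y,\OO_Y)[c]\lar B[c],\]
whose composite is $\Delta_I\tau$. Hence $\Delta_I\in\fc$.
\end{proof}

\section{Tangent algebras of complete intersections}\label{differentials}

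From now on $k$ has characteristic zero, except in Example~\ref{charp}. Let $(A,\fm)$ be a
reduced local complete intersection of dimension $d$, essentially of finite type over $k$.
Write
\[A=Q/(f_1,\dots,f_c),\]
where $(Q,\fn)$ is a regular local ring essentially of finite type over $k$ and
$f_1,\dots,f_c$ is a regular sequence in $\fn^2$. Thus $\edim A=d+c$. The module
$\Omega_{Q/k}$ is free, say of rank $n$. Let $\Theta$ be the $n\times c$ matrix expressing
$df_1,\dots,df_c$ in a basis. Its entries lie in $\fn$, and its image $\theta$ over $A$ gives
a resolution
\[0\lar A^c\stackrel{\theta}{\lar}A^n\lar\om\lar0.\]
When $A$ is singular we use the notation of Section~\ref{general} with $\varphi=\theta$, so
that $S=\za$ and $R=\ra$. Condition $(F_t)$ means that $\edim A_\fp\le2\dim A_\fp-t$ at
every non-regular prime $\fp$.

\subsection{The Jacobian ideal}

Scheja and Storch proved that in characteristic zero the Jacobian determinant of an
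Artinian complete intersection is nonzero \cite{SS}. We need a variant of this fact. It
rests on the classical regularity of traces of differential forms (see \cite[\S16]{Kunz}),
whose proof we include in the case at hand.

\begin{Lemma}\label{trace}
Let $L$ be a field of characteristic zero. Let $Z$ be a domain of dimension $c\ge1$ that is
a quotient of $L[[X_1,\dots,X_m]]$, and let $f_1,\dots,f_c$ be power series that form a
system of parameters of $Z$. Then
\[I_c(\partial f_j/\partial X_i)Z\not\subset(f_1,\dots,f_c)Z.\]
\end{Lemma}

\begin{proof}
Sending $t_j$ to $f_j$ makes $Z$ a finite extension of $P=L[[t_1,\dots,t_c]]$. Let
$F\subset F'$ be the fraction fields, and let $x_i\in Z$ be the image of $X_i$. The
derivations $\partial/\partial t_j$ extend uniquely to $F'$. They map $Z$ into a finite
$Z$-module, so they obey the chain rule for power series. The Cauchy--Binet formula now gives
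\[1=\sum_I\Delta_I\delta_I,\]
where $\Delta_I$ and $\delta_I$ are corresponding maximal minors of
$(\partial f_j/\partial X_i)$ and $(\partial x_i/\partial t_j)$. We claim that
$\Tr_{F'/F}(\delta_IZ)\subset P$. Granting this, if all $\Delta_I$ were in
$(f_1,\dots,f_c)Z$, then the unit $[F':F]=\Tr(1)$ would lie in $(t_1,\dots,t_c)P$, which is
absurd.

Since $P$ is normal, the claim can be checked over the completion $O$ of its localization at
a prime of height one. Let $\varpi$ be a uniformizer of $O$. After this base change $F'$
becomes a product of fields, and the trace is the sum of their traces. Let $V$ be the
valuation ring of one of these fields; it contains the image of $Z$. As the residue
characteristic is zero, $V=W[\pi]$, where $W$ is unramified over $O$, $\pi$ is a
uniformizer of $V$, and $\pi^e=u\varpi$ for a unit $u\in W$.

Each $D=\partial/\partial t_j$ preserves $O$ and hence $W$. For $v=\sum w_h\pi^h$ with
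$w_h\in W$ one has
\[Dv=\sum(Dw_h)\pi^h+\Big(\frac1e\sum hw_h\pi^h\Big)
\Big(\frac{Du}{u}+\frac{D\varpi}{\varpi}\Big).\]
So $(\partial x_i/\partial t_j)$ is the sum of a matrix over $V$ and a matrix of rank at most
one with entries in $\varpi^{-1}\pi V$. Consequently $\delta_I\in\varpi^{-1}\pi V$. The claim
follows because $\Tr(\pi V)\subset\varpi O$.
\end{proof}

\begin{Proposition}\label{key}
Let $A$ be as at the beginning of this section. Assume that $\om$ is of linear type on the
punctured spectrum, but is not of linear type. Then $c\ge d\ge1$ and
$I_c(\theta)\not\subset\fc$.
\end{Proposition}

\begin{proof}
The ring $A$ is not a field, so $d\ge1$. Condition $(F_1)$ must fail at $\fm$, so $c\ge d$.
Put $s=c-d+1$. Then $1\le s\le c$ and $\dim R/\fm R\le d+r-1=n-s$. By Noether normalization
over the infinite residue field, we can choose the basis of $\Omega_{Q/k}$ so that its first
$n-s$ elements generate a reduction $U$ of $\om$. Let $J\subset\fn$ be the ideal of maximal
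minors of the last $s$ rows of $\Theta$. By Proposition~\ref{upper} it suffices to show that
$I_c(\theta)\not\subset JA$.

For $\fp\ne\fm$ the symmetric algebra of $(\om/U)_\fp$ equals $(R/UR)_\fp$. It vanishes in
large degrees, and so $(\om/U)_\fp=0$. As $JA$ is the zeroth Fitting ideal of $\om/U$, it is
$\fm$-primary.

Write $\widehat Q=L[[X_1,\dots,X_{d+c}]]$ with a coefficient field $L\supset k$, and let
$\fP$ be a minimal prime of $J\widehat Q$. The height of $\fP$ is at most $c-s+1=d$, by the
bound for ideals of maximal minors \cite[Theorem 1]{EN}. Hence $Z=\widehat Q/\fP$ has
dimension at least $c$. Since $Z/(f_1,\dots,f_c)Z$ is Artinian, $\dim Z=c$ and
Lemma~\ref{trace} applies.

Each $\partial/\partial X_i$ restricts to a $k$-derivation $Q\to\widehat Q$, so
$I_c(\partial f_j/\partial X_i)\subset I_c(\Theta)\widehat Q$. We conclude that
$I_c(\Theta)\not\subset\fP+(f_1,\dots,f_c)\widehat Q$. In particular
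$I_c(\theta)\not\subset JA$.
\end{proof}

\subsection{Finite extensions and the canonical module of $\ra$}

For a prime $\fp$ of $A$, let $\mathbb R_{[\fp]}$ denote the localization of $\ra$ at
$\fp+(\ra)_+$. It has $A_\fp$ as a factor ring.

\begin{Theorem}\label{depth}
Let $A$ be a reduced algebra essentially of finite type over a field $k$ of characteristic
zero, and assume that $A$ is locally a complete intersection. Let $\fp$ be minimal among the
primes at which $\om$ is not of linear type. Then the canonical module of
$\mathbb R_{[\fp]}$ has depth at most
\[\dim\mathbb R_{[\fp]}-\dim A_\fp+1.\]
\end{Theorem}

\begin{proof}
Localize at $\fp$. Propositions~\ref{key} and \ref{lower}(b) give
$\depth\omega_\fM\le r+1$, and $\dim R_\fM=d+r$.
\end{proof}

\begin{Theorem}\label{main}
Let $A$ be a reduced algebra essentially of finite type over a field $k$ of characteristic
zero, and assume that $A$ is locally a complete intersection. The following are equivalent:
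\begin{enumerate}
\item[{\rm(i)}] $\edim A_\fp\le2\dim A_\fp-1$ for every non-minimal prime $\fp$;
\item[{\rm(ii)}] $\om$ is of linear type;
\item[{\rm(iii)}] for every prime $\fp$, some maximal Cohen--Macaulay
$\mathbb R_{[\fp]}$-module maps onto $A_\fp$.
\end{enumerate}
If $A$ is normal, these conditions are also equivalent to each of the following:
\begin{enumerate}
\item[{\rm(iv)}] $\ra$ has a module-finite extension ring that is Cohen--Macaulay;
\item[{\rm(v)}] every local ring of $\ra$ has a Cohen--Macaulay canonical module.
\end{enumerate}
\end{Theorem}

\begin{proof}
Conditions (i) and (ii) both express $(F_1)$. They imply that $\ra$ is locally a complete
intersection, which gives (iii), (iv) and (v).

(iii) $\Rightarrow$ (ii) Otherwise, localize at a prime minimal among those where $\om$ is
not of linear type. Then Proposition~\ref{lower}(a) contradicts Proposition~\ref{key}.

(v) $\Rightarrow$ (ii) Since $A$ is normal, a prime as in Theorem~\ref{depth} would have
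height at least two. That theorem would then contradict (v).

(iv) $\Rightarrow$ (iii) We may assume that $A$ is local with maximal ideal $\fp$. Then
$R'=\mathbb R_{[\fp]}$ is a universally catenary domain with a finite Cohen--Macaulay
extension $C$. Consider a maximal ideal of $C$ that contains a minimal prime contracting to
zero in $R'$. By the dimension formula it has height $\dim R'$. Cohen--Macaulay local rings
are equidimensional, so all the minimal primes it contains contract to zero. It follows that
the union of the components of $\Spec(C)$ dominating $\Spec(R')$ is open and closed. The
corresponding factor $C'$ of $C$ is a finite extension of $R'$ and a maximal
Cohen--Macaulay $R'$-module.

Choose a prime of $C'$ lying over the kernel of $R'\to A$. Its residue ring $A'$ is a domain
and a finite extension of $A$. As $A$ is normal and contains $\mathbb Q$, the field trace
maps $A'$ onto $A$. The composite $C'\to A'\to A$ is an $R'$-linear surjection.
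\end{proof}

\begin{Corollary}\label{normalization}
Let $A$ be as in Theorem~\ref{main} and normal. If $\om$ is not of linear type, then no ring
between $\ra$ and its normalization is Cohen--Macaulay. This includes the normalization and
the $(S_2)$-ification.
\end{Corollary}

Normality cannot be omitted here. For a singular plane curve, the normalization of $\ra$ has
dimension two and is therefore Cohen--Macaulay.

The method also applies to the Rees algebra of the top exterior power of $\om$. This is the
Rees algebra of the Jacobian ideal $I_c(\theta)$, and it defines the Nash blowup.

\begin{Corollary}\label{Nash}
Let $A$ be as in Theorem~\ref{main} and local, and let $Y$ be the blowup of its Jacobian
ideal. If $A\to\RG(Y,\OO_Y)$ has a left inverse, then $\om$ is of linear type. In particular,
$\om$ is of linear type if the Rees algebra of the Jacobian ideal is Cohen--Macaulay.
\end{Corollary}

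\begin{proof}
The existence of a left inverse passes to localizations, so the first assertion follows from
Propositions~\ref{lower}(c) and \ref{key}. If the Rees algebra of an ideal of positive height
is Cohen--Macaulay, then its blowup $Y$ satisfies $H^0(Y,\OO_Y)=A$ and $H^i(Y,\OO_Y)=0$ for
$i>0$ \cite[Theorem 4.1]{Lipman2}. This gives the second assertion.
\end{proof}

For $d=1$ the corollary amounts to a case of Lipman's theorem on the Jacobian ideal
\cite{Lipman1}. Its hypothesis also holds when $A$ has rational singularities, in which case
the conclusion is due to Musta\c t\u a \cite{Mustata}.

\subsection{Serre's conditions}

We first return to the hypothesis on embedding dimensions made in \cite[Theorem 3.1]{SUV}.

\begin{Theorem}\label{S3}
Let $A$ be as in Theorem~\ref{main}. Assume that
\begin{enumerate}
\item[{\rm(a)}] $\edim A_\fp\le2\dim A_\fp$ for every prime $\fp$;
\item[{\rm(b)}] $\ra$ is Cohen--Macaulay in codimension two, as is the case if it satisfies
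$(S_2)$;
\item[{\rm(c)}] the canonical module of $\ra$ satisfies $(S_3)$.
\end{enumerate}
Then $\om$ is of linear type.
\end{Theorem}

\begin{proof}
Suppose not. After localizing we are in the situation of Proposition~\ref{key}, and $c=d$ by
(a). Condition $(F_0)$ holds, so $K$ resolves $S$ and $S$ is Gorenstein. Therefore
$\fa=0:_S\mathcal T\simeq\omega$. We have $\mathcal T=H^0_\fm(S)$, and $\fm S$ is a minimal
prime of $S$ because $n=d+r$. It follows that $\fa$ is the kernel of $S\to S_{\fm S}$.

Put $D=S/\fa$. A power of $\fm$ annihilates $D$. Choosing a coefficient field $L$ of
$D_0=A/\fc$ thus makes $D$ a finite graded module over $P=L[T_1,\dots,T_n]$.

We claim that $D$ is reflexive over $P$. Let $\fP$ be a prime of $S$ containing $\fm$. Such
primes correspond bijectively to the primes of $P$, with the same heights. If $\fP$ has
height at most two, then $R_\fP$ is zero or maximal Cohen--Macaulay over $S_\fP$ by (b).
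Hence $\mathcal T_\fP$ is maximal Cohen--Macaulay. Dualizing
$0\to\mathcal T_\fP\to S_\fP\to R_\fP\to0$ into $S_\fP$ shows that $D_\fP$ is the dual of
$\mathcal T_\fP$, so it is maximal Cohen--Macaulay too. If $\fP$ has height at least three,
then (c) and the sequence
\begin{equation}\label{link}
0\lar\omega\lar S\lar D\lar0
\end{equation}
give $\depth D_\fP\ge2$. This proves the claim.

The module $0:_D\fm$ is the kernel of a map from $D$ to a direct sum of copies of $D$, so it
is reflexive as well. It has rank one because $S_{\fm S}$ is Artinian Gorenstein. Hence it is
a free $P$-module on one homogeneous generator $\sigma$.

By Proposition~\ref{key}, some column of $\theta$, say the $j$th, is nonzero over the
Artinian ring $D_0$. Choose $a\in A$ such that the elements
$a\theta_{1j},\dots,a\theta_{nj}$ of $D_0$ are annihilated by $\fm$ and are not all zero.
Then $\sigma$ has degree zero, and $a\theta_{ij}=\lambda_i\sigma$ with $\lambda_i\in L$ not
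all zero. In $D$ we obtain
\[0=al_j=\Big(\sum_i\lambda_iT_i\Big)\sigma,\]
a contradiction.
\end{proof}

In the next theorem $(S_2)$ is the only condition on $\ra$, and the embedding dimension of
$A$ is unrestricted. The assumption on the tangent cone holds, for instance, if it is the
homogeneous coordinate ring of a smooth projective complete intersection.

\begin{Theorem}\label{S2}
Let $k$ be algebraically closed of characteristic zero, and let $(A,\fm)$ be the local ring
of a closed point of a $k$-scheme of finite type, with $d=\dim A\ge1$. Assume that
$G=\gr_\fm(A)$ is a complete intersection and that $\edim G_\fp\le2\dim G_\fp-1$ for every
non-regular prime $\fp\ne G_+$. Then $\ra$ satisfies $(S_2)$ if and only if $\om$ is of
linear type.
\end{Theorem}

\begin{proof}
The ring $G$ is reduced, hence so is $A$. Write $A$ as a quotient of a regular local ring
$Q$, essentially of finite type over $k$, with regular parameters $X_1,\dots,X_n$, where
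$n=\edim A$. Then $G=k[\mathbf X]/(g_1,\dots,g_c)$ with $c=n-d$ and forms $g_j$ of degrees
$e_j\ge2$. Elements $f_j$ of the defining ideal of $A$ with initial forms $g_j$ generate that
ideal. We are thus in the setting of this section, with $r=d$ and
$\Theta=(\partial f_j/\partial X_i)$.

The assumption on $G$ says that for $1\le i\le c$,
\[\dim G/I_{c-i+1}(\partial g/\partial X)G\le\max\{d-i-1,0\}.\]
The nonzero minors of $(\partial g/\partial X)$ are the initial forms of the corresponding
minors of $\Theta$. So the same bound holds for $\dim A/I_{c-i+1}(\theta)$, which means that
$\om$ is of linear type on the punctured spectrum.

Assume that $\om$ is not of linear type, so that $c\ge d$. We will exhibit an ideal of $R$ of
height at least two and grade at most one. This shows that $(S_2)$ fails; the other
implication is clear.

Let $e$ be the least of the $e_j$, and let $g_1,\dots,g_h$ be those $g_j$ that have degree
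$e$. For $j\le h$, expand $\sum_iT_i\,\partial g_j/\partial X_i$ in a basis of
$k[\mathbf X]_{e-1}$. This gives a matrix with $h$ columns whose entries are linear forms in
$k[\mathbf T]$. Let $\fb$ be its ideal of $h\times h$ minors and put $\Sigma=V(\fb)\subset k^n$.
The ideal we consider is $\mathfrak I=(\fm,\fb)R$.

\smallskip
{\it The height of $\mathfrak I$ is at least two.}
If $y\in\Sigma$, then the derivative in the direction $y$ annihilates some nontrivial linear
combination $g$ of $g_1,\dots,g_h$. Hence $g$ is a polynomial in the linear forms vanishing
at $y$, and its gradient at $y$ is zero. So $\Sigma$ contains no smooth point of the cone
$X_0=\Spec(G)$.

Let $F=\Spec(R/\fm R)\subset\mathbb A^n$, and let $y$ be a closed point of $F$. Since $\fm$
contains a nonzerodivisor of $R$, there is a $k[[t]]$-point $(x(t),y(t))$ of $\Spec(R)$ with
$x(0)=0$, $x(t)\ne0$ and $y(0)=y$. Write $x(t)=t^av+\cdots$ with $0\ne v\in k^n$. The
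coefficient of $t^{ae_j}$ in $f_j$ and that of $t^{a(e_j-1)}$ in $l_j$ give
\[g_j(v)=0,\qquad\sum_iy_i\frac{\partial g_j}{\partial X_i}(v)=0\qquad(1\le j\le c).\]
Thus $F$ is contained in the image of the tangent scheme of $X_0\setminus\{0\}$ under
$(v,y)\mapsto y$.

By the assumption on $G$, this tangent scheme is the closure of the tangent bundle of the
smooth locus. It therefore has one component, of dimension $2d$, for each component $W$ of
$X_0$. Let $Z_W$ be the closure of the image of that component. It is irreducible, and it has
dimension at most $2d-1$ because the map is unchanged by rescaling $v$. By Euler's relation
$W\subset Z_W$, so $Z_W\not\subset\Sigma$. We conclude that
\[\dim R/\mathfrak I=\dim(F\cap\Sigma)\le2d-2.\]
As $R$ is equidimensional and catenary of dimension $2d$, the homogeneous ideal
$\mathfrak I$ has height at least two.

\smallskip
{\it The grade of $\mathfrak I$ is at most one.}
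Put $H=H^d_\fm(A)$. The cone of $K\to R$ has $\fm$-power torsion homology, concentrated in
positive homological degrees. Since $A$ is Cohen--Macaulay and $K$ consists of free
$A$-modules, it follows that
\[H^1_\fm(R)\simeq H^1_\fm(K)\simeq H_{d-1}(K\otimes_AH).\]
The module $H$ is the injective hull of $k$, so it contains the $k$-dual of
$A/\fm^e=k[\mathbf X]/(\mathbf X)^e$. Its socle is generated by the functional $\sigma$ that
takes the constant term. The element
\[z=\epsilon_2\wedge\cdots\wedge\epsilon_d\otimes\sigma\in K_{d-1}\otimes_AH\]
is annihilated by $\fm$, hence is a cycle. It is not a boundary, because its coefficient has
degree zero in $\mathbf T$.

Let $\xi\in H[\mathbf T]$ be a polynomial whose coefficients are functionals on
$k[\mathbf X]_{e-1}$, extended by zero to lower degrees. Then
\[l_j\xi=\xi\Big(\sum_iT_i\frac{\partial g_j}{\partial X_i}\Big)\sigma\quad(j\le h),
\qquad l_j\xi=0\quad(j>h).\]
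By Cramer's rule, for every $b\in\fb$ there is such a $\xi$ with $l_1\xi=b\sigma$ and
$l_j\xi=0$ for $j\ge2$. Then $bz$ is the boundary of
$\epsilon_1\wedge\cdots\wedge\epsilon_d\otimes\xi$. So $z$ defines a nonzero element of
$H^1_\fm(R)$ annihilated by $\mathfrak I$. As $H^0_\fm(R)=0$, we get
\[H^1_{\mathfrak I}(R)=H^0_\fb(H^1_\fm(R))\ne0.\qedhere\]
\end{proof}

\begin{Remark}
Let $V\subset\mathbb P^N_{\mathbb C}$ be a smooth non-degenerate complete intersection of
positive dimension, with homogeneous coordinate ring $A$, and suppose that $N>2\dim V$. It was
shown in \cite{CD} that $\mathbb R_{A/\mathbb C}$ is not Cohen--Macaulay. By
Theorems~\ref{S2} and \ref{main}, it does not even satisfy $(S_2)$, and none of its finite
extensions is Cohen--Macaulay.
\end{Remark}

\subsection{Sharpness}

The first example shows that the bound in Theorem~\ref{depth} is optimal in every dimension.
It also shows that $\depth\ra=\dim\ra-1$ does not imply linear type, and that (b) cannot be
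dropped from Theorem~\ref{S3}.

\begin{Example}\label{nodes}
Let $d\ge1$ and $k=\mathbb C$. Let $Q$ be the localization of $k[u_1,v_1,\dots,u_d,v_d]$ at
the origin, and put
\[f_j=u_jv_j+h_j\qquad(1\le j\le d),\]
where the $h_j$ are general forms of degree $d+3$. By Bertini's theorem,
$A=Q/(f_1,\dots,f_d)$ is an isolated complete intersection singularity of dimension $d$ and
embedding dimension $2d$. Thus $\om$ satisfies $(F_0)$ but is not of linear type.

We use the notation of the proof of Theorem~\ref{S3}, and write $a_j,b_j$ for the variables
of $P$ corresponding to $du_j,dv_j$. In $Q[\mathbf a,\mathbf b]_{(\fn)}$ consider the ideal
$I_0=(u_jv_j,\ a_jv_j+b_ju_j\mid1\le j\le d)$. Its residue ring is
\[k(\mathbf a,\mathbf b)[t_1,\dots,t_d]/(t_1^2,\dots,t_d^2),\qquad
u_j=a_jt_j,\quad v_j=-b_jt_j.\]
In particular $\fn^{d+1}\subset I_0$. The elements $f_j,l_j$ differ from the generators of
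$I_0$ by elements of $(\fn^{d+2})\subset\fn I_0$. By Nakayama's lemma, the displayed ring is
therefore $S_{\fm S}$. The ring $D$ is the image of $S$ in it, so as a $P$-module
\[D\simeq\bigoplus_{J\subset\{1,\dots,d\}}\ \prod_{j\in J}(a_j,b_j).\]

The summand indexed by $J$ is a tensor product of ideals in disjoint sets of variables, and
it has projective dimension $|J|$. Hence $\depth D_\fM=d$, and (\ref{link}) gives
\[\depth\omega_\fM=d+1.\]
A prime of $P$ of height $m$ contains at most $m/2$ of the ideals $(a_j,b_j)$. If $m\ge3$,
then $D$ has depth at least two there. So $\omega$ satisfies $(S_3)$.

Finally, $\mathcal T=0:_S\fa$ is the canonical module of $D$. It is thus isomorphic to
$\Hom_P(D,P)$, which is free over $P$. It follows that $R_\fM=(S/\mathcal T)_\fM$ has depth at
least $2d-1$. By Theorem~\ref{main} its depth is exactly $2d-1$.
\end{Example}

The assumption on the characteristic is needed even for normal surfaces.

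\begin{Example}\label{charp}
Let $k$ be perfect of characteristic $p>0$, and let $A$ be the local ring at the origin of
\[x_1^{p+1}+x_2^{p+1}+x_3^p=x_1^px_2+x_2^px_3+x_4^p=0.\]
Then $q_1=x_1^p$ and $q_2=x_2^p$ form a system of parameters. The relations of $\om$ are
$q_1dx_1+q_2dx_2$ and $q_1dx_2+q_2dx_3$. So $A$ is a normal complete intersection of dimension
two, and $\om\simeq(q_1,q_2)^2\oplus A$. The algebra $\ra$ is a polynomial ring over the Rees
algebra of the square of a parameter ideal, hence is Cohen--Macaulay. Yet $\edim A=4$, so
$\om$ is not of linear type.
\end{Example}

We do not know whether the assumption on the tangent cone in Theorem~\ref{S2} is needed.

\begin{Question}
Let $A$ be as in Theorem~\ref{main}. If $\ra$ satisfies $(S_2)$, must $\om$ be of linear type?
\end{Question}

\end{document}
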